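\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\MR}{MR}
\DeclareMathOperator{\bd}{bd}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\pb}{\overline{p}}
\newcommand{\eb}{\overline{\varepsilon}}

\title{A Tale of One Monopoly:\\
A Short Proof of the Marginal Revenue Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

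\maketitle

\begin{abstract}
We give a short proof of the main theorem of \citet{CG}, which states first- and
second-order conditions for optimal pricing by a multiproduct monopoly. A common
change in the prices of a set of bundles is a fee for access to that set, and
access is a single product. Writing consumer surplus as the area under a demand
curve then gives the exact revenue effect of every such change. The first-order
conditions come from the one-sided slopes of this formula, and the second-order
condition comes from its sign. The theorem is obtained in its original
generality.
\end{abstract}

\section{Introduction}
\label{Sec_Intro}

A monopolist with one product chooses a point on a demand curve. A monopolist
with several products may have to price a continuum of bundles, and a change in
any one price can move buyers in many directions. \citet[henceforth CG]{CG} show
that marginal revenue (MR) reasoning in the tradition of \citet{BR} remains
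effective in the second problem. Their main theorem gives first-order conditions
(FOCs) and a second-order condition (SOC) for a common change in the prices of a
closed set of bundles. They use it to solve a class of two-product problems and
to restrict optimal menus for any number of products.

We prove this theorem by reducing it to the first problem. Adding $t$ to the
price of every bundle in a set amounts to charging a fee $t$ for access to the
set. Whatever the dimension of his type, a buyer responds to the fee through one
number, his value $v$ of access, and he pays the fee when $v$ exceeds $t$. His
loss from a higher fee is therefore an area under a unit demand curve. Revenue is
the integral of buyers' utility against the signed measure $\mu$ of
\citet[henceforth DDT]{DDT}, so moving the fee from $a$ to $b$ changes revenue by
exactly
\begin{equation*}
-\int_a^b \mu\{v\geq t\}\dd t .
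\end{equation*}
Every part of the theorem can be read from this expression.

The proof in CG is the only earlier proof of the full theorem that we know of. It
is not long, but it consists of three separate arguments.\footnote{Numbered
results of CG refer to the revised arXiv version. The three arguments are the two
halves of the proof of their Lemma 1 and the proof of their Theorem 1.} First, it
computes the MR of a price cut by a pointwise limit and dominated convergence.
Second, it makes a parallel computation for a price increase. Third, to pass from
derivatives back to revenue differences, it proves a Lipschitz estimate, deduces
absolute continuity, and applies Lebesgue's fundamental theorem of calculus. We
compute the revenue difference first and differentiate afterwards. The first two
arguments then become the two sides of one derivative, and the third is not
needed. What remains is one exchange of integrals and the continuity of a finite
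measure along monotone sequences of sets.

The ingredients are familiar. The statement of the theorem is due to CG, as is
the device of comparing the best bundle inside a set with the best bundle outside
it. First-order conditions for finite menus appear in \citet{MV} and \citet{KF},
and more recently in \citet[Appendix B.2]{Zhong}, who also argues by dominated
convergence. \citet{Armstrong} perturbs a tariff by a fixed charge to study
exclusion. The area formula is the layer-cake representation
\citep[Theorem 1.13]{LL}, and it is an elementary case of the integral envelope
formula of \citet{MS}.\footnote{For probability measures with atoms, the
one-sided derivatives of $t\mapsto\mathbb{E}(v-t)^+$ are computed by \citet{RU}.
For the relation between surplus and demand in discrete choice with ties, see
\citet{SF}.} Our contribution is to observe that this one formula, applied to the
value of access, proves the whole theorem. We use none of CG's results.

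Section~\ref{Sec_Main} presents the model, the area formula, and the theorem.
Section~\ref{Sec_Applications} gives an example and two by-products, and
Section~\ref{Sec_Conclusion} concludes. The complete proof of the theorem is in
Appendices~\ref{Prf_Lem} and~\ref{Prf_Thm}.

\section{Access Fees in Multiproduct Monopoly}
\label{Sec_Main}

\subsection{Setup}

We keep the model and notation of CG. Types $\x$ lie in $\cX$ and bundles $\q$
lie in $\cQ$. Both sets are compact convex subsets of $\mathbb{R}^N_+$ with
nonempty interior and piecewise smooth boundary, and $\mathbf{0}\in\cQ$. A
mechanism is a price schedule $p:\cQ\to\mathbb{R}$. It is \emph{feasible} if it
is lower semicontinuous and $p(\mathbf{0})\leq 0$. It gives type $\x$ the
indirect utility
\begin{equation*}
u(\x)=\max_{\q\in\cQ}\{\x\cdot\q-p(\q)\}.
\end{equation*}

Types have a continuous density $f$. In the interior of $\cX$, this density is
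positive and continuously differentiable with integrable gradient, and
$\phi=\x\cdot\nabla f+(N+1)f$ extends continuously to $\cX$. With
$\mathbf{n}_{\x}$ the outward unit normal and $\sigma$ the surface measure, let
\begin{equation*}
\mu(E)=\int_{E\cap\bd(\cX)}(\x\cdot\mathbf{n}_{\x})f(\x)\dd\sigma(\x)
-\int_E\phi(\x)\dd\x .
\end{equation*}
This is a finite signed Borel measure on $\cX$, and the seller's objective
is\footnote{The objective equals the expected payment
$\int(\x\cdot\nabla u-u)f\dd\x$, by the divergence theorem and the identity
$\operatorname{div}(uf\x)=(\x\cdot\nabla u-u)f+u\phi$. Taking $u=1$ gives
$\mu(\cX)=-1$.}
\begin{equation*}
\TR(p)=\int_{\cX}u\dd\mu .
\end{equation*}
A feasible mechanism is \emph{optimal} if no feasible mechanism has a larger
$\TR$.

\subsection{Demand Sets and Marginal Revenue}

Given a feasible $p$, perturbations are applied to its envelope
\begin{equation*}
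\pb(\q)=\max_{\x\in\cX}\{\x\cdot\q-u(\x)\}.
\end{equation*}
The envelope is continuous and satisfies $\pb\leq p$ and
$\x\cdot\q-\pb(\q)\leq u(\x)$. Hence it is feasible and induces the same $u$. Let
$\partial_{\cQ}u(\x)$ be the nonempty set of \emph{best bundles} of type $\x$
under $\pb$.\footnote{This is the $\cQ$-subdifferential used by CG. The
subgradient inequality for $\q$ at $\x$ says that $\x$ attains the maximum
defining $\pb(\q)$, that is, $\x\cdot\q-\pb(\q)=u(\x)$.} For a closed set
$Q\subseteq\cQ$, the two demand sets are
\begin{equation*}
\cD(Q)=\{\x:\partial_{\cQ}u(\x)\cap Q\neq\varnothing\},
\qquad
\cD^*(Q)=\{\x:\partial_{\cQ}u(\x)\subseteq Q\}.
\end{equation*}

Suppose that $\mathbf{0}\notin Q$. Let $B_\delta(Q)$ be the open
$\delta$-neighborhood of $Q$ in $\cQ$, with $\delta$ small enough that it omits
$\mathbf{0}$. Lowering a continuous function on a closed set, or raising it on an
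open set, leaves it lower semicontinuous. Thus $\pb-\varepsilon\I_Q$ and
$\pb+\varepsilon\I_{B_\delta(Q)}$ are feasible for all $\varepsilon\geq 0$, where
$\I$ denotes an indicator function. The one-sided marginal revenues are
\begin{align*}
\MR_-(Q;\pb-\varepsilon\I_Q)
&=\lim_{\eta\downarrow0}
\frac{\TR(\pb-(\varepsilon+\eta)\I_Q)-\TR(\pb-\varepsilon\I_Q)}{-\eta},\\
\MR_+(Q)
&=\lim_{\delta\downarrow0}\lim_{\varepsilon\downarrow0}
\frac{\TR(\pb+\varepsilon\I_{B_\delta(Q)})-\TR(\pb)}{\varepsilon},
\end{align*}
and $\MR_-(Q)$ is the first expression at $\varepsilon=0$.\footnote{Nothing
changes if $p_\varepsilon=\pb-\varepsilon\I_Q$ is replaced by its own envelope
before the further cut. That envelope lies between $\pb-\varepsilon$ and
$p_\varepsilon$, so it agrees with $p_\varepsilon$ on $Q$. It also induces the
same utility. After a further cut on $Q$, a buyer obtains the larger of this
utility and his best payoff from $Q$, which is the same under both schedules.}
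When $\MR_-(Q)=\MR_+(Q)$, the common value is called $\MR(Q)$.

\subsection{The Value of Access}

Fix a nonempty set $A\subset\cQ$ with nonempty complement $A^c=\cQ\setminus A$.
Define
\begin{equation*}
u_A(\x)=\sup_{\q\in A}\{\x\cdot\q-\pb(\q)\},
\qquad
v=u_A-u_{A^c},
\qquad
R(t)=\TR(\pb+t\I_A).
\end{equation*}
We call $v(\x)$ the \emph{value of access} to $A$. It is continuous, because
$u_A$ and $u_{A^c}$ are finite suprema of affine functions with bounded slopes.
The function $R$ is revenue under an access fee $t$, and a negative fee is a
discount. We define $R$ for all real $t$, reading the buyer's maximum as a
supremum when the schedule is not feasible.

Lemma~\ref{Lem_Area} gives $R$ up to a constant, together with its left and right
derivatives.

\begin{lemma}
\label{Lem_Area}
For all real numbers $a<b$,
\begin{equation}
\label{Eqn_Area}
R(b)-R(a)=-\int_a^b\mu\{v\geq t\}\dd t .
\end{equation}
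Consequently, at every $t$,
\begin{equation}
\label{Eqn_Slopes}
R'_-(t)=-\mu\{v\geq t\},
\qquad
R'_+(t)=-\mu\{v>t\}.
\end{equation}
\end{lemma}

One can view $t\mapsto\mu\{v\geq t\}$ as the demand curve for access when buyers
are weighted by $\mu$. Equation \eqref{Eqn_Area} is then the textbook formula for
a change in consumer surplus. The two slopes differ only in the treatment of
indifferent buyers, who gain from a lower fee but lose nothing from a higher one.

\subsection{The Main Theorem}

Theorem~\ref{Thm_MR} contains Theorem 1 of CG and also their Lemma 1, which
asserts that the marginal revenues exist and evaluates them.

\begin{theorem}[Chen and Gui]
\label{Thm_MR}
Let $Q\subseteq\cQ$ be closed with $\mathbf{0}\notin Q$. For every feasible
mechanism, all the one-sided marginal revenues above exist, and
\begin{equation}
\label{Eqn_MR}
\MR_-(Q)=-\mu(\cD(Q)),
\qquad
\MR_+(Q)=-\mu(\cD^*(Q)).
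\end{equation}
In particular, $\MR(Q)$ exists if and only if
\begin{equation}
\label{Eqn_Qual}
\mu(\cD(Q)\setminus\cD^*(Q))=0 .
\end{equation}
For every optimal mechanism,
\begin{gather}
\MR_-(Q)\geq 0, \tag{FOC$_-$}\label{FOCm}\\
\MR_+(Q)\leq 0, \tag{FOC$_+$}\label{FOCp}\\
\MR(Q)=0\quad\text{whenever \eqref{Eqn_Qual} holds}, \tag{FOC}\label{FOC}\\
\forall\,\eb>0\ \ \exists\,\varepsilon\in(0,\eb):\quad
\MR_-(Q;\pb-\varepsilon\I_Q)\geq 0. \tag{SOC}\label{SOC}
\end{gather}
\end{theorem}

The idea is that an optimal schedule makes a zero fee optimal. For $A=Q$,
Lemma~\ref{Lem_Area} says that the revenue lost by a discount is the integral of
the marginal revenues along the way. This loss is nonnegative, so the integrand
is nonnegative somewhere, which is \eqref{SOC}. The FOCs are the signs of
$R'_-(0)$ for $A=Q$ and of $R'_+(0)$ for $A=B_\delta(Q)$. The distinction between
$\cD$ and $\cD^*$ comes from the weak and strict inequalities in
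\eqref{Eqn_Slopes}. Table~\ref{Tab_Compare} compares the two proofs.

\begin{table}[ht]
\centering
\caption{Steps in the Two Proofs}
\label{Tab_Compare}
\footnotesize
\begin{tabular}{lp{6.6cm}p{5cm}}
\toprule
\textbf{Claim} & \textbf{CG} & \textbf{This paper}\\
\midrule
Formula for $\MR_-$ & Pointwise limit and dominated convergence
& Left slope of \eqref{Eqn_Area}\\
Formula for $\MR_+$ & A second pointwise limit and dominated convergence,
then $\delta\downarrow0$
& Right slope of \eqref{Eqn_Area}, then $\delta\downarrow0$\\
SOC & Lipschitz estimate, absolute continuity, and Lebesgue's fundamental
theorem of calculus
& Sign of \eqref{Eqn_Area}\\
\bottomrule
\end{tabular}
\end{table}

\section{Applications}
\label{Sec_Applications}

Nothing in this section is needed for Theorem~\ref{Thm_MR}. We first illustrate
the area formula on a bundle that almost no buyer demands.

\begin{example}[Uniform types]
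\label{Exp_Uniform}
Let $\cX=\cQ=[0,1]^2$ and $f=1$. Then $\mu$ has density $-3$ in the interior and
density $1$ on the top and right edges. Consider pure bundling at a price
$P\in(0,1)$, so that $u(\x)=(x_1+x_2-P)^+$, and take $A=Q=\{(0,1)\}$. Since
$\pb(0,1)=P$ and $u_{A^c}=u$, the value of access is
$v(\x)=\min\{x_2-P,-x_1\}$. For $0\leq\varepsilon<P$, the set
$\{v\geq-\varepsilon\}$ is the rectangle
$[0,\varepsilon]\times[P-\varepsilon,1]$. Lemma~\ref{Lem_Area} gives
\begin{equation*}
\MR_-(Q;\pb-\varepsilon\I_Q)=\varepsilon(2-3P+3\varepsilon),
\qquad
R(-\varepsilon)-R(0)=\frac{3P-2}{2}\,\varepsilon^2-\varepsilon^3 .
\end{equation*}
Thus \eqref{FOCm} holds for every $P$, whereas \eqref{SOC} fails when $P>2/3$. In
particular, it fails at the best pure bundling price $\sqrt{2/3}$. The threshold
$2/3$ is CG's type-dependent posted price for this distribution.
\end{example}

Corollary~\ref{Cor_1} records two further consequences of Lemma~\ref{Lem_Area}.

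\begin{corollary}
\label{Cor_1}
\leavevmode
\begin{enumerate}
\item For every feasible mechanism and every closed $Q$ with
$\mathbf{0}\notin Q$, \eqref{SOC} implies \eqref{FOCm}.
\item For every optimal mechanism, $\mu(\cD(\{\mathbf{0}\}))\leq-1$.
\end{enumerate}
\end{corollary}

Together with Example~\ref{Exp_Uniform}, the first part shows that \eqref{SOC} is
strictly stronger than \eqref{FOCm}. The second part is the exclusion inequality
in Proposition 5 of CG. They obtain it by repeating their limit argument for a
further perturbation. Here it is one more choice of $A$.

\section{Concluding Remarks}
\label{Sec_Conclusion}

The first- and second-order conditions for a multiproduct monopoly are the
optimality conditions for a single price, the fee for access to a set of bundles.
The proof of Theorem~\ref{Thm_MR} uses no property of $\mu$ except that it is a
finite signed Borel measure. It therefore applies unchanged to the modified
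measures with which CG study regulation and quantity constraints. Turning these
conditions into explicit optimal menus requires CG's geometric analysis of demand
sets, which we have not revisited.

\clearpage
\appendix

\begin{center}
\LARGE Appendix
\end{center}

\section{Omitted Proofs}

\subsection{Proof of Lemma \ref{Lem_Area}}
\label{Prf_Lem}

Under the fee $t$, indirect utility is $\max\{u_A-t,u_{A^c}\}=u_{A^c}+(v-t)^+$.
Raising the fee from $a$ to $b$ lowers it by
\begin{equation*}
(v-a)^+-(v-b)^+=\int_a^b\I_{\{v\geq t\}}\dd t .
\end{equation*}
Integrating against $\mu$ and exchanging the two integrals gives
\eqref{Eqn_Area}.\footnote{This is Fubini's theorem for a bounded Borel function
and finite measures. It can also be checked directly. With $h=(b-a)/n$, the left
side of the display is uniformly within $h$ of
$h\sum_{k=1}^n\I_{\{v\geq a+kh\}}$. The $\mu$-integral of this sum is a Riemann
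sum for $\mu\{v\geq t\}$, which is a difference of two monotone functions of
$t$.}

The sets $\{v\geq s\}$ decrease to $\{v\geq t\}$ as $s\uparrow t$ and increase to
$\{v>t\}$ as $s\downarrow t$. So the integrand in \eqref{Eqn_Area} has left limit
$\mu\{v\geq t\}$ and right limit $\mu\{v>t\}$ at $t$. Its averages over $[t-h,t]$
and $[t,t+h]$ have these same limits as $h\downarrow0$, which is
\eqref{Eqn_Slopes}. \qed

\subsection{Proof of Theorem \ref{Thm_MR}}
\label{Prf_Thm}

If $Q$ is empty, every quantity in the theorem is zero. Assume that it is not.

\medskip
\noindent\emph{Price cuts.} Take $A=Q$. Since $Q$ is compact, $u_A$ is attained,
so $v(\x)\geq0$ exactly when some best bundle of $\x$ lies in $Q$. By definition,
$\MR_-(Q;\pb-\varepsilon\I_Q)=R'_-(-\varepsilon)$. Hence \eqref{Eqn_Slopes} gives
its existence and the formula $\MR_-(Q)=-\mu(\cD(Q))$. If the mechanism is
optimal, then for every $\eb>0$, Lemma~\ref{Lem_Area} gives
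\begin{equation*}
0\leq R(0)-R(-\eb)=\int_0^{\eb}\MR_-(Q;\pb-\varepsilon\I_Q)\dd\varepsilon .
\end{equation*}
The integrand cannot be negative on all of $(0,\eb)$, which is \eqref{SOC}.
Dividing by $\eb$ and letting $\eb\downarrow0$ gives \eqref{FOCm}.

\medskip
\noindent\emph{Price increases.} Take $A=B_\delta(Q)$. Since $A^c$ is compact,
$u_{A^c}$ is attained, so $v(\x)>0$ exactly when every best bundle of $\x$ lies
in $A$. The inner limit in the definition of $\MR_+(Q)$ is therefore
\begin{equation*}
R'_+(0)=-\mu\{\x:\partial_{\cQ}u(\x)\subseteq B_\delta(Q)\},
\end{equation*}
and it is nonpositive if the mechanism is optimal. Because $Q$ is closed, these
sets of types decrease to $\cD^*(Q)$ as $\delta\downarrow0$. This gives both
$\MR_+(Q)=-\mu(\cD^*(Q))$ and \eqref{FOCp}.

\medskip
Finally, $\cD^*(Q)\subseteq\cD(Q)$, so by \eqref{Eqn_MR} the two marginal
revenues agree exactly when \eqref{Eqn_Qual} holds. At an optimum their common
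value is both nonnegative and nonpositive, which is \eqref{FOC}. \qed

\subsection{Proof of Corollary \ref{Cor_1}}

For the first part, we may assume that $Q$ is nonempty and take $A=Q$. By
\eqref{SOC} and \eqref{Eqn_Slopes}, $\mu\{v\geq-\varepsilon_n\}\leq0$ along some
sequence $\varepsilon_n\downarrow0$. These sets decrease to $\cD(Q)$, so
$\MR_-(Q)=-\mu(\cD(Q))\geq0$.

For the second part, take the open set $A=\cQ\setminus\{\mathbf{0}\}$. Positive
fees are feasible, and $\{v>0\}=\cX\setminus\cD(\{\mathbf{0}\})$. Optimality,
\eqref{Eqn_Slopes}, and $\mu(\cX)=-1$ give
$0\geq R'_+(0)=1+\mu(\cD(\{\mathbf{0}\}))$. \qed

\end{document}
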